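\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textsc{Convergence to a single front for nonlocal monostable equations with arbitrary time dependence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time profile of solutions to a nonlocal monostable equation whose kernel and reaction are merely measurable in time. No periodicity, ergodicity or mean value is assumed, and the reaction need not satisfy the KPP inequality. The kernel has bounded support and allows jumps in both directions; it may be asymmetric and may vanish near the origin. Under a condition that excludes discontinuous standing fronts, we construct a monotone front of uniformly bounded width and prove that the right part of every solution with compactly supported or step-like data converges uniformly to a fixed translate of it. The initial datum thus survives only through one real number. The proof replaces the counting of intersections, which fails for nonlocal dispersal, by a crossing argument for a Markov process. An example shows that the conclusion can fail for exponentially bounded kernels.

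\vspace{0.2in}
\noindent\textbf{Key words}. nonlocal dispersal; time-dependent kernel; monostable reaction; transition front; convergence.

\vspace{0.1in}
\noindent\textbf{2020 Mathematics Subject Classification}. 35K57; 35B40; 45K05; 60J76; 92D25.
\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{Pb}
\begin{cases}
\displaystyle \partial_t u(t,x)=\int_\R K(t,x-y)[u(t,y)-u(t,x)]\dd y+u f(t,u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
with a uniformly continuous datum $0\le u_0\le1$. The kernel and the monostable reaction depend on time in an arbitrary measurable way. We ask what the solution looks like near its front, and how much of $u_0$ it remembers.

For $u_t=u_{xx}+F(u)$, introduced in \cite{Fisher,KPP}, the answer has three levels of precision. The front has a speed; its shape converges to that of the minimal traveling wave \cite{KPP,Uchiyama}; and its position is independent of the localized initial datum up to a convergent shift \cite{Bramson}. Without the KPP inequality, the position obeys different laws for pulled, pushed and transitional fronts \cite{AHR,Giletti}. Convergence in shape rests on the fact that the number of intersections of two solutions cannot increase. This argument survives in heterogeneous media \cite{Nadin,Shen}.

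With nonlocal dispersal, intersections can be created, and solutions gain no regularity. The precise results in the literature concern autonomous equations. For KPP reactions, Graham \cite{Graham} located the front up to $O(1)$, and Roquejoffre \cite{Roq} proved convergence to a single wave. See also \cite{Aidekon} for branching random walks and \cite{RZ} for higher dimensions. The minimal waves of non-KPP reactions are studied in \cite{CDM,WXZ}. The convergence proofs use either a branching structure, or a traveling wave together with sharp linear estimates in its moving frame.

Much less is known under general time dependence. For KPP reactions, transition fronts with a prescribed exponential decay were constructed in \cite{SS,DJ1}, and spreading speeds were obtained in \cite{DJ2}. Jin and Zhou \cite{JZ} recently found the exact speeds for measurable asymmetric kernels with a uniform mean, which locates the front up to $o(t)$. For the related branching random walks, there are tightness theorems \cite{BZ,Fang} and a logarithmic correction in time-random environments \cite{MM}.

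\vspace{1ex}
Our main result, Theorem~\ref{thm:main}, reaches the third level of precision with no structure in time and without the KPP inequality. There is one decreasing solution $v$, of uniformly bounded width, such that every solution with localized data satisfies
$$
u(t,x)-v(t,x-x_\infty)\longrightarrow0\qquad\text{as }t\to\infty
$$
for a constant $x_\infty$, uniformly to the right of the mean displacement of the kernel. The front need not have a speed, and we never need to know whether it is pulled or pushed. To our knowledge, the result is new even for $f=1-u$ and almost periodic kernels.

The proof has three parts. We first show that $\log\frac{1-v}{v}$ is bi-Lipschitz in $x$, uniformly in time. The lower bound uses the idea, due to Bramson and Zeitouni \cite{BZ}, that the reaction destroys flat parts of a profile; it is also akin to the shape defect estimates of \cite{AHR}.

The second part is the main one. For a monotone solution $g$, quotients of solutions of the linearized equation by $-\partial_xg$ are harmonic for a Markov process that runs backward in time. Paths of this process can jump over each other, but they cannot do so without coming close. Moreover, a path issued from the front starts, up to a bounded distance, to the left of every path issued from the front at a later time. These two facts force bounded harmonic functions to converge at the front. The argument is in the spirit of uniqueness proofs based on Harnack inequalities \cite{Ancona,HPS}.

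Finally, we show that every solution becomes monotone at each fixed scale, using barriers of Fife--McLeod type \cite{FM}.

Section~\ref{sec:main} contains the hypotheses and the statements. The a priori estimates are collected in Section~\ref{sec:pre}, and convergence is proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} gives two examples.

\section{Assumptions and main results}\label{sec:main}

We fix positive constants $\delta$, $M$ and $R$.

\begin{assumption}\label{ass:f}
We have $f(t,u)=(1-u)q(t,u)$, where $q$ is measurable in $t\ge0$, of class $C^1$ in $u\in[0,1]$, and
$$
\delta\le q\le M,\qquad |\partial_uq|\le M.
$$
\end{assumption}

We write $F(t,u)=uf(t,u)$ and $r(t)=f(t,0)$. The inequality $f(t,u)\le r(t)$ is not assumed.

\begin{assumption}\label{ass:k}
The kernel $K$ is measurable. There are compact intervals $I_-\subset(-\infty,0)$ and $I_+\subset(0,\infty)$ of positive length such that
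$$
\delta\,\one_{I_-\cup I_+}(y)\le K(t,y)\le M\,\one_{[-R,R]}(y).
$$
\end{assumption}

Set
$$
k_0(t)=\int_\R K(t,y)\dd y,\qquad
H(t,\lambda)=\int_\R K(t,y)(e^{\lambda y}-1)\dd y+r(t),\qquad
\gamma_\lambda(t)=\int_0^t\partial_\lambda H(s,\lambda)\dd s .
$$
In particular, $\gamma_0(t)=\int_0^t\int_\R yK(s,y)\dd y\dd s$ is the mean displacement.

Standing fronts of nonlocal monostable equations can be discontinuous \cite{CDM,Yagisita}. The last hypothesis rules this out.

\begin{assumption}\label{ass:reg}
At least one of the following holds.
\begin{itemize}
\item[(a)] $f(t,\cdot)$ is nonincreasing for every $t$.
\item[(b)] $\partial_uF(t,u)\le k_0(t)-\delta$ for all $t$ and $u$.
\item[(c)] $\displaystyle\liminf_{T\to\infty}\,\inf_{s\ge0}\frac{\gamma_0(s+T)-\gamma_0(s)}{T}\ge0$.
\end{itemize}
\end{assumption}

Condition (a) covers logistic reactions with any kernel. Condition (c) covers every reaction if the kernel is even or has nonnegative first moment.

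\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:f}--\ref{ass:reg} hold. There is $\Lambda>0$ such that the solution $v$ of \eqref{Pb} with $v(0,x)=(1+e^{\Lambda x})^{-1}$ has the following properties.
\begin{itemize}
\item[(i)] There is $C\ge1$ such that
$$
C^{-1}v(1-v)\le-\partial_xv\le C\,v(1-v)\qquad\text{on }[0,\infty)\times\R .
$$
\item[(ii)] Let $u$ solve \eqref{Pb} with $u_0\not\equiv0$ and $u_0(x)=O(e^{-\Lambda x})$ as $x\to+\infty$. Then there is $x_\infty\in\R$ such that
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{x\ge\gamma_0(t)}|u(t,x)-v(t,x-x_\infty)|=0 .
\end{equation}
If $\liminf_{x\to-\infty}u_0(x)>0$, the supremum may be taken over $\R$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}(ii), the following hold.
\begin{itemize}
\item[(i)] Let $\beta\in(0,1)$ and define $m_\beta(t)$ by $v(t,m_\beta(t))=\beta$. The set $\{x\ge\gamma_0(t):u(t,x)=\beta\}$ is nonempty for large $t$, and its Hausdorff distance to the point $m_\beta(t)+x_\infty$ tends to $0$.
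\item[(ii)] Suppose that $u_0$ has compact support and that $K(t,-y)$ also satisfies Assumption~\ref{ass:reg}. Then there are an increasing solution $\check v$, independent of $u_0$, and $\check x_\infty\in\R$ such that
$$
\lim_{t\to\infty}\ \sup_{x\in\R}\big|u(t,x)-v(t,x-x_\infty)\,\check v(t,x-\check x_\infty)\big|=0 .
$$
\end{itemize}
\end{corollary}

\begin{remark}
Our hypotheses on the kernel are stronger than those of \cite{JZ}, which allow exponential tails and one-sided or intermittent dispersal. Example~\ref{ex:long} shows that some restriction on the tails is necessary. The theorem gives no formula for $m_\beta(t)$. If the KPP inequality holds and the coefficients have uniform means, the limit of $m_\beta(t)/t$ is the speed computed in \cite{JZ}.
\end{remark}

\begin{remark}
A solution with compactly supported datum decays faster than any exponential at each fixed time. We may therefore apply the theorem from any starting time. It follows that changing the coefficients on a bounded time interval, within our assumptions, only translates the limiting front.
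\end{remark}

\section{Preliminaries}\label{sec:pre}

From now on, Assumptions~\ref{ass:f}--\ref{ass:reg} are in force. The letters $c,C$ denote positive constants independent of $t$ and $x$, and $a\asymp b$ means $cb\le a\le Cb$. We write
$$
w^y(t,x)=w(t,x-y),\qquad \A w=\int_\R K(t,y)(w^y-w)\dd y .
$$
Solutions are Borel functions, absolutely continuous in $t$ for each $x$. Picard iteration gives a unique global solution of \eqref{Pb}, with values in $[0,1]$. It is continuous in $x$ and depends in a $C^1$ way on parameters in the datum, including translations.

\subsection{Linear estimates and comparison}

The functions $u$ and $1-u$, differences of solutions, and derivatives of solutions with respect to a parameter all satisfy equations of the form
\begin{equation}\label{lin}
\partial_tw=\A w+b(t,x)w,\qquad |b|\le2M .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $w$ be a bounded solution of \eqref{lin} on $[t,t+1]\times\R$, let $0\le s\le1$, and let $L,N>0$. Then
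\begin{equation}\label{up}
|w(t+s,x)|\le C|w(t,x)|+C_N\int_\R e^{-N|y|}|w(t,x-y)|\dd y .
\end{equation}
If $w(t,\cdot)\ge0$, then
\begin{equation}\label{low}
w(t+s,x)\ge c\,w(t,x),\qquad w(t+1,x)\ge c_L\int_{x-L}^{x+L}w(t,y)\dd y .
\end{equation}
\end{lemma}

\begin{proof}
Put $\underline K=\delta\one_{I_-\cup I_+}$ and $\overline K=M\one_{[-R,R]}$. Iterating Duhamel's formula gives, for $w(t,\cdot)\ge0$,
$$
c\sum_{n\ge0}\frac{s^n}{n!}\underline K^{*n}*w(t,\cdot)\le w(t+s,\cdot)\le C\sum_{n\ge0}\frac{s^n}{n!}\overline K^{*n}*w(t,\cdot).
$$
The function $\sum_{n\ge1}\overline K^{*n}/n!$ is bounded and decays faster than any exponential. The function $\sum_{n\ge2}\underline K^{*n}/n!$ is continuous. It is positive everywhere, because the interiors of the intervals $jI_++kI_-$, $j,k\ge1$, cover $\R$. Signed data are handled by linearity.
\end{proof}

The next lemma is a form of the comparison principle; compare \cite[Lemma 3.2]{JZ}. We write $z_-=\max\{-z,0\}$.

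\begin{lemma}\label{lem:comp}
For $T\le t\le T'$, let $\mathcal D(t)$ be an open interval whose endpoints are continuous in $t$ or infinite. Let $z$ be bounded below and absolutely continuous in $t$. Assume that $z(T,\cdot)\ge0$ on $\mathcal D(T)$, and that $z(t,x)\ge0$ whenever $x\notin\mathcal D(t)$ and $\operatorname{dist}(x,\mathcal D(t))\le R$. Assume also that
$$
\partial_tz\ge-C\sup_{|y|\le R}(z^y)_-\qquad\text{wherever }x\in\mathcal D(t)\text{ and }z(t,x)<0 .
$$
Then $z(t,\cdot)\ge0$ on $\mathcal D(t)$ for all $t\in[T,T']$.
\end{lemma}

\begin{proof}
Let $\nu(t)$ be the supremum of $z_-(s,x)$ over $T\le s\le t$ and $x\in\mathcal D(s)$. Suppose $x\in\mathcal D(t)$ and $z(t,x)<0$. Going backward from $t$, the point $x$ stays in $\mathcal D(s)$ until a time at which $z(s,x)\ge0$. Integration from that time gives $z_-(t,x)\le C\int_T^t\nu$. Gronwall's inequality yields $\nu=0$.
\end{proof}

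The lemma applies in particular to the difference of a supersolution and a subsolution of \eqref{Pb}.

We also need a local limit theorem. Fix $\lambda\in\R$, and let $\mu_{s,t}$ be the probability measure for which $W(t)=\mu_{s,t}*\varphi$ solves
$$
\partial_tW=\A_\lambda W:=\int_\R K(t,y)e^{\lambda y}(W^y-W)\dd y,\qquad W(s)=\varphi .
$$
Put $\sigma(t)^2=\int_0^t\partial_\lambda^2H(s,\lambda)\dd s\asymp t$ and $\|\varphi\|_*=\|\varphi\|_{L^1}+\sup|\varphi|$.

\begin{lemma}\label{lem:llt}
We have $\sup|\mu_{s,t}*\varphi|\le C(1+t-s)^{-1/2}\|\varphi\|_*$. If $\|\varphi\|_*<\infty$ and $s$ is fixed, then
$$
\sqrt{2\pi}\,\sigma(t)\,(\mu_{s,t}*\varphi)(\gamma_\lambda(t)+x)\to\int_\R\varphi\qquad\text{as }t\to\infty,
$$
locally uniformly in $x$.
\end{lemma}

\begin{proof}
We may assume $\tau=t-s\ge1$. Set $j(y)=e^{\lambda y}\int_s^tK(t',y)\dd t'$, so that
$$
\mu_{s,t}=e^{-\hat j(0)}\sum_{n\ge0}\frac{j^{*n}}{n!},\qquad c\tau\one_{I_+}\le j\le C\tau\one_{[-R,R]} .
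$$
The terms $n=0,1$ have total mass $O(e^{-c\tau})$. We also have
$$
\hat j(0)-|\hat j(\xi)|\ge c\tau\min\{1,\xi^2\},\qquad \int|\hat j|^2\le C\tau^2 .
$$
The Fourier transform of the sum over $n\ge2$ is bounded by $|\hat j|^2e^{|\hat j|-\hat j(0)}$. Hence the frequencies $|\xi|\ge1$ contribute $O(e^{-c\tau})$ to the density of this sum.

On $|\xi|\le1$, the transform equals $e^{\hat j(\xi)-\hat j(0)}+O(e^{-c\tau})$. Expanding $\hat j$ to second order, with error $O(\tau|\xi|^3)$, shows that the density differs uniformly by $o(\tau^{-1/2})$ from the Gaussian density with mean $\gamma_\lambda(t)-\gamma_\lambda(s)$ and variance $\sigma(t)^2-\sigma(s)^2$. Both assertions follow.
\end{proof}

\subsection{The reference front}

The function $e^{\lambda y}-\frac43e^{3\lambda y/4}+\frac13$ is nonnegative, and it tends to infinity uniformly on $I_+$ as $\lambda\to\infty$. We can therefore fix $\lambda_*>0$ such that
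\begin{equation}\label{lstar}
H(t,\lambda)\ge\tfrac43\big(H(t,\tfrac34\lambda)+M\big)+M+1\qquad\text{for all }t\ge0,\ \lambda\ge\lambda_* .
\end{equation}
Set $\Lambda=\lambda_*+2$, and let $v$ be as in Theorem~\ref{thm:main}. We use the notation
$$
\ell=\log\frac{1-v}{v},\qquad \omega=v(1-v),\qquad m(t)=m_{1/2}(t).
$$

We record two identities. Let
$$
G(d,v)=\frac{e^d-1}{1+v(e^d-1)} .
$$
Then $v^y-v=\omega\,G(\ell-\ell^y,v)$, and the equation for $v$ becomes
\begin{equation}\label{logit}
\partial_t\ell=-\int_\R K(t,y)\,G(\ell-\ell^y,v)\dd y-q(t,v).
\end{equation}
Differentiating in $x$, we find that $p=\partial_x\ell=-\partial_xv/\omega$ satisfies
\begin{equation}\label{slope}
\partial_tp=\int_\R K\,\frac{\omega^y}{\omega}\,(p^y-p)\dd y+\omega p\Big(\partial_uq(t,v)-\int_\R K\,G(\ell-\ell^y,v)^2\dd y\Big).
\end{equation}
These identities hold for any differentiable solution with values in $(0,1)$.

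\begin{lemma}\label{lem:ref}
We have $\partial_x\ell\ge c$ and
\begin{equation}\label{harn}
|\ell(t,x)-\ell(t',x')|\le C(1+|t-t'|+|x-x'|).
\end{equation}
\end{lemma}

\begin{proof}
On bounded time intervals, Lemma~\ref{lem:lin} shows that $v$, $1-v$ and $-\partial_xv$ remain comparable to their initial values. In particular $\ell-\Lambda x$ is bounded and $p\asymp1$ on such intervals.

\emph{Step 1: proof of \eqref{harn}.} Choose $h>0$ with $|y|\ge h$ on $I_-\cup I_+$. Put
$$
D=\ell-\ell^h>0,\qquad \tilde v=v^h>v,\qquad d=\ell-\ell^y,\qquad \tilde d=\ell^h-\ell^{h+y}.
$$
Then $\tilde d-d=D^y-D$, and \eqref{logit} gives
$$
\partial_tD=\int K\,[G(\tilde d,\tilde v)-G(d,v)]\dd y+q(t,\tilde v)-q(t,v).
$$
The function $G$ increases with $d$. Since $1/G=v+1/(e^d-1)$, we have
$$
G(d,v)-G(d,\tilde v)=(\tilde v-v)G(d,v)G(d,\tilde v)\ge0 .
$$
Changing the two variables of $G$ in either order, we obtain on a bounded time interval
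$$
G(\tilde d,\tilde v)-G(d,v)\le C(D^y-D)_+-(\tilde v-v)\max\big\{G(d,v)G(d,\tilde v),\ G(\tilde d,v)G(\tilde d,\tilde v)\big\}.
$$

Let $\epsilon=1/(e^D-1)$. For $y\in I_+$ we have $d\ge D$, so the first product in the maximum is at least $[(\epsilon+v)(1+\eps ilon)]^{-1}$. For $y\in I_-$ we have $\tilde d\le-D$, so the second is at least $[(\epsilon+1-\tilde v)(1+\epsilon)]^{-1}$. Moreover, $v(1-\tilde v)\le e^{-D}$, so one of $v$ and $1-\tilde v$ is at most $e^{-D/2}$. Therefore
$$
\partial_tD\le C\sup_{|y|\le R}(D^y-D)_++(\tilde v-v)\Big(M-\frac{\delta\min\{|I_-|,|I_+|\}}{(1+\epsilon)(\epsilon+e^{-D/2})}\Big).
$$
The last bracket is negative for $D\ge D_0$, where $D_0\ge\Lambda h$ does not depend on the time interval. Lemma~\ref{lem:comp}, applied to $D_0-D$, gives $D\le D_0$ for all times. Since $\ell$ is increasing, this is the spatial part of \eqref{harn}. Then \eqref{logit} bounds $\partial_t\ell$.

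Note that $\log v$, $\log(1-v)$ and $\log\omega$ are $1$-Lipschitz functions of $\ell$. They therefore satisfy \eqref{harn} too.

\emph{Step 2: a small slope forces flatness.} We claim that for each $\epsilon>0$ there is $c_\epsilon>0$ such that
\begin{equation}\label{flat}
t\ge1,\quad p(t,x)\le c_\epsilon\quad\Longrightarrow\quad |G(\ell-\ell^y,v)|\le\epsilon\ \text{ at }(t,x)\text{ for all }|y|\le R .
\end{equation}
Let $\rho=-\partial_xv$. By Step 1, the integral of $\rho(t-1,\cdot)$ over a unit interval centered at $x-y$ is at most $Ce^{C|y|}\omega(t,x)$. Use \eqref{up} with $N$ large, and then \eqref{low}. For every $L$ this gives
$$
\int_{x-R}^{x+R}\rho(t,\cdot)\le C\int_{x-L}^{x+L}\rho(t-1,\cdot)+Ce^{-L}\omega(t,x)\le\big(C_L\,p(t,x)+Ce^{-L}\big)\omega(t,x).
$$
The left side bounds $\omega|G|$. Choosing $L$ and then $c_\epsilon$ proves \eqref{flat}.

\emph{Step 3: the lower bound.} Let $B=2M/\delta$ and $z=pe^{Bv}$. We have $\partial_tv=\omega(q+\int KG)$ and
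$$
e^{Bv}(p^y-p)\ge e^{B(v-v^y)}(z^y-z)-Bz\omega|G| .
$$
At a point where $|G|\le\epsilon\le1$ for all $|y|\le R$, equation \eqref{slope} thus yields
$$
\partial_tz\ge-C\sup_{|y|\le R}(z-z^y)_++z\omega\,(B\delta-M-C\epsilon).
$$
Fix $\epsilon$ so that the last bracket is positive, and take $0<c_1\le\min\{c_\epsilon,\inf z(1,\cdot)\}$. By \eqref{flat}, Lemma~\ref{lem:comp} applies to $z-c_1$ for $t\ge1$. Hence $z\ge c_1$.
\end{proof}

Lemma~\ref{lem:ref} implies
\begin{equation}\label{width}
ce^{-C|x-m(t)|}\le\omega(t,x)\le e^{-c|x-m(t)|},\qquad |m(t)-m(s)|\le C(1+|t-s|).
\end{equation}
Thus $\int_\R(v-\one_{x<0})\dd x=m(t)+O(1)$. The derivative of this integral is $\gamma_0'(t)+\int\omega q\dd x\ge\gamma_0'(t)+c$. Consequently,
\begin{equation}\label{ahead}
m(t)-m(s)\ge\gamma_0(t)-\gamma_0(s)+c(t-s)-C\qquad\text{for }t\ge s\ge0 .
\end{equation}

For $A>0$, let $\M_A$ be the set of solutions $g$, each defined on some interval $[T_g,\infty)$, such that $g(T_g,\cdot)\in C^1$ and
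\begin{equation}\label{class}
v(T_g,x+A)\le g(T_g,x)\le v(T_g,x-A),\qquad 0\le-\partial_xg(T_g,x)\le C_g\,\omega(T_g,x)
\end{equation}
for some $C_g$. By comparison, such a $g$ stays nonincreasing and stays between the two translates of $v$. Hence $g\asymp v$ and $1-g\asymp1-v$, with constants depending only on $A$.

\begin{lemma}\label{lem:reg}
There are $c_A,C_A>0$ such that every $g\in\M_A$ satisfies
$$
-\partial_xg\ge c_A\,\omega\quad(t\ge T_g+1),\qquad
-\partial_xg\le C_A\big(1+C_ge^{-c_A(t-T_g)}\big)\omega\quad(t\ge T_g).
$$
\end{lemma}

\begin{proof}
Let $\rho=-\partial_xg$. Lemma~\ref{lem:ref} gives $g(t,x-A-1)-g(t,x+A+1)\ge c\,\omega$, so the lower bound follows from \eqref{low}.

For the upper bound, note that
$$
K*\rho\le M[g(t,x-R)-g(t,x+R)]\le C\omega .
$$
By \eqref{slope} and \eqref{harn}, the function $p=\rho/(g(1-g))$ satisfies
\begin{equation}\label{pode}
\partial_tp\le C-cp+M\rho,\qquad \rho\le C\omega p .
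\end{equation}

In case (c), \eqref{ahead} gives $m(t)-m(s)\ge c(t-s)-C$. Then \eqref{width} shows that $\int_0^\infty\omega(t,x)\dd t\le C$ uniformly in $x$. Integrating \eqref{pode} gives the result.

In case (a),
$$
\partial_t\frac\rho g=\frac{K*\rho}{g}+\frac\rho g\Big(g\,\partial_uf-\frac{K*g}{g}\Big)\le C-c\,\frac\rho g .
$$
In case (b), $\partial_t\rho\le C-\delta\rho$. In both cases $\rho\le C(1+C_ge^{-c(t-T_g)})$, and we insert this bound in \eqref{pode}.
\end{proof}

Taking $g=v$ completes the proof of Theorem~\ref{thm:main}(i).

\subsection{Estimates ahead of and behind the front}

We shall work in the regions
$$
\Omega_\lambda(t)=[\gamma_0(t),\gamma_\lambda(t)],\qquad \Sigma_\lambda(t)=[\gamma_\lambda(t),\gamma_\lambda(t)+R].
$$
Since $\partial_\lambda^2H\ge c$ locally uniformly in $\lambda$, the curves $\gamma_\lambda$ with distinct $\lambda$ separate at a linear rate.

We call $w$ \emph{admissible} on $[T,\infty)$, with constant $C_0$, if
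$$
|w|\le C_0v,\qquad |\partial_tw-\A w-r(t)w|\le C_0v^2 .
$$
Admissible functions form a vector space. It contains every solution of \eqref{Pb} that is $O(v)$. It also contains every $O(v)$ solution of the equation linearized at some $g\in\M_A$.

\begin{lemma}\label{lem:far}
Let $\lambda_*\le\lambda\le\lambda_*+1$.
\begin{itemize}
\item[(i)] $\gamma_\lambda(t)-m(t)\ge ct-C$.
\item[(ii)] If $u\not\equiv0$ solves \eqref{Pb} and $u\le Cv$, then $u\ge cv$ on $\Sigma_\lambda(t)$ for large $t$.
\item[(iii)] Let $\lambda<\lambda'\le\lambda_*+1$. If $w$ is admissible on $[T,\infty)$, $T\ge1$, and $w(T,\cdot)\le0$ on $\Omega_{\lambda'}(T)$, then
$$
w\le Ce^{-cT}v\quad\text{on }\Sigma_\lambda(t)\text{ for all }t\ge T .
$$
Here $c$ and $C$ depend on $C_0$, $\lambda$ and $\lambda'$, but not on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y(t)=\frac4{3\lambda}\int_0^t(H(s,\frac34\lambda)+M)\dd s$. Since $F\le Mu$, comparison gives
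$$
v\le\min\big\{1,e^{-\frac34\lambda(x-Y(t))}\big\}.
$$
In particular $m\le Y+C$. Convexity and \eqref{lstar} give
$$
\gamma_\lambda'\ge\frac4\lambda\big(H(t,\lambda)-H(t,\tfrac34\lambda)\big)\ge Y'+\frac4\lambda ,
$$
which proves (i).

Set $E_\lambda(t,x)=\exp(\lambda x-\int_0^tH(s,\lambda)\dd s)$. By \eqref{lstar},
\begin{equation}\label{source}
E_\lambda v^2\le e^{-(M+1)t}e^{-\lambda|x-Y(t)|/2}.
\end{equation}
If $w$ is admissible, then $W=E_\lambda w$ solves $\partial_tW=\A_\lambda W+N$, where $\|N(t)\|_*\le Ce^{-(M+1)t}$. Also $\|W(T)\|_*<\infty$, because $\Lambda>\lambda$. Thus
\begin{equation}\label{duh}
W(t)=\mu_{T,t}*W(T)+\int_T^t\mu_{s,t}*N(s)\dd s .
\end{equation}
We have $(1+t-s)^{-1/2}\le(1+s)^{1/2}(1+t)^{-1/2}$. Lemma~\ref{lem:llt} and dominated convergence show that $W$ is bounded and that
$$
\sqrt{2\pi}\,\sigma(t)\,W(t,\gamma_\lambda(t)+x)\to Q(w):=\lim_{s\to\infty}\int_\R W(s,\cdot),
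$$
locally uniformly in $x$.

Take $w=u$. Since $f-r\ge-M$, we have $\int W(t,\cdot)\ge ce^{-Mt}$. On the other hand, $|\int W(t,\cdot)-Q(u)|\le Ce^{-(M+1)t}$. Hence $Q(u)>0$. The same holds for $v$, and (ii) follows. We also obtain
\begin{equation}\label{vlow}
E_\lambda v\ge ct^{-1/2}\qquad\text{on }\Sigma_\lambda(t),\ t\ge1 .
\end{equation}

For (iii), we claim that $\|W_+(T)\|_*\le Ce^{-cT}$. On $x\le\gamma_0(T)$ we have $v\le Cv^2$ by \eqref{ahead}, and we use \eqref{source}. On $x\ge\gamma_{\lambda'}(T)$, the boundedness of $E_{\lambda'}v$ and the uniform convexity of $H$ give
$$
E_\lambda v\le C\frac{E_\lambda}{E_{\lambda'}}\le Ce^{-cT}e^{-(\lambda'-\lambda)(x-\gamma_{\lambda'}(T))}.
$$
This proves the claim. Now \eqref{duh} and Lemma~\ref{lem:llt} give $W(t)\le Ce^{-cT}t^{-1/2}$, and we divide by \eqref{vlow}.
\end{proof}

\begin{lemma}\label{lem:inv}
There is $\kappa\in(0,\delta/2]$ such that every solution $u\not\equiv0$ of \eqref{Pb} satisfies
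$$
1-u(t,x)\le C_ue^{-\kappa t}\qquad\text{for }|x-\gamma_0(t)|\le\kappa t .
$$
\end{lemma}

\begin{proof}
We may assume that $u_0$ has compact support. Since $F\ge0$, the function $u$ dominates the solution of $\partial_tw=\A w$ with the same datum. Apply Lemma~\ref{lem:llt} to this solution with $\lambda=\pm\epsilon$, where $0<\epsilon\le1$. For large $t$ we get
$$
u\ge e^{-C_2\epsilon^2t}\quad\text{for }|x-\gamma_{\pm\epsilon}(t)|\le R,\qquad \pm(\gamma_{\pm\epsilon}-\gamma_0)\ge c_2\epsilon t,
$$
with $c_2,C_2$ independent of $\epsilon$ and $u$.

Let $\underline u=(1+e^{\underline\ell})^{-1}$, where $\underline\ell=\epsilon'|x-\gamma_0(t)|-2\kappa t+C_1$. By \eqref{logit}, $\underline u$ is a subsolution if $\epsilon'\le1$ and $C\epsilon'+2\kappa\le\delta$. Fix $\epsilon'$, then $\epsilon$, and then $\kappa$, so that this holds and $c_2\epsilon\epsilon'-2\kappa\ge C_2\epsilon^2$. For $T$ and then $C_1$ large, Lemma~\ref{lem:comp} gives $u\ge\underline u$ on $[\gamma_{-\epsilon}(t),\gamma_\epsilon(t)]$ for $t\ge T$. The conclusion follows from $1-\underline u\le e^{\underline\ell}$.
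\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A ratio limit theorem at the front}

Let $g\in\M_A$ and $\rho=-\partial_xg$. Then $\rho$ solves the linearized equation
\begin{equation}\label{linz}
\partial_tw=\A w+\partial_uF(t,g)\,w .
\end{equation}
The next result takes the place of the intersection argument.

\begin{proposition}\label{prop:ratio}
Suppose that $\rho\asymp\omega$ for $t\ge T_0$, where $T_0$ is an integer. Let $w$ be a continuous solution of \eqref{linz} on $[T_0,\infty)$ with $|w|\le C\rho$, and set $\zeta=w/\rho$. Then there is a constant $\zeta_\infty$ such that
$$
\zeta(t,m(t)+x)\to\zeta_\infty\qquad\text{as }t\to\infty,\text{ locally uniformly in }x .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the Markov process.} Call a bounded function $\varphi$ \emph{harmonic} if $\varphi\rho$ solves \eqref{linz}. This means that
\begin{equation}\label{chain}
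\partial_t\varphi=\int_\R K(t,y)\frac{\rho^y}{\rho}(\varphi^y-\varphi)\dd y .
\end{equation}
By \eqref{harn}, $\rho^y/\rho\asymp1$ for $|y|\le R$. Let $(X_s)_{T_0\le s\le t}$ be the jump process that starts from $X_t=x$, runs backward in time, and jumps by $-y$ with the rate in \eqref{chain}. Denote its law by $\PP_{t,x}$.

The jumps have length at most $R$, and their total rate is bounded above and below. Harmonic functions satisfy $\varphi(t,x)=\EE_{t,x}\varphi(s,X_s)$. The transition operators preserve continuity, because \eqref{linz} does. Note that $\zeta$ is harmonic.

We need a weak Harnack inequality. If $0\le\varphi\le1$ is harmonic on $[T,\infty)$, then for all $\tau,L>0$,
\begin{equation}\label{wh}
\varphi(s,x)\le e^{-c\tau}+C_{\tau,L}\,\varphi(s+1,x')\qquad\text{for }s\ge T+\tau,\ |x-x'|\le L .
\end{equation}
Indeed, \eqref{chain} gives $\partial_t\varphi\le-c\varphi+C\int_{x-R}^{x+R}\varphi$, so
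$$
\varphi(s,x)\le e^{-c\tau}+C\int_{s-\tau}^s\int_{x-R}^{x+R}\varphi .
$$
The inner integral is at most $C_{\tau,L}\varphi(s+1,x')$, by \eqref{low} applied to $\varphi\rho$ and by \eqref{harn}.

\emph{Step 2: tightness.} Let $|x-m(t)|\le L_0$. We first show that
\begin{equation}\label{tleft}
\PP_{t,x}\big(X_s<m(s)-L\big)\le C_{L_0}e^{-cL}\qquad\text{for all }T_0\le s\le t,\ L>0 .
\end{equation}
We have
$$
(\partial_t-\A-\partial_uF)g=-g^2\partial_uf\ge\delta g-Cg(1-g).
$$
Hence $e^{-\delta(t-s)/2}g+B(1-e^{-\delta(t-s)/2})\rho$ is a supersolution of \eqref{linz} for $t\ge s$, if $B$ is a large constant. By \eqref{width}, $\rho\one_{x<m(s)-L}\le Ce^{-cL}g$ at time $s$. Comparison bounds the probability in \eqref{tleft} by $Ce^{-cL}(g/\rho+B)$, which proves \eqref{tleft}.

Next let $\varphi(t,x)=\PP_{t,x}(X_T>\gamma_{\lambda_*+1}(T))$ for a large $T$. The function $\varphi\rho$ is admissible. By Lemma~\ref{lem:far}(i) and (iii), $\varphi\le Ce^{-cT}$ on $\Sigma_{\lambda_*}(t)$ for all $t\ge T$. Lemma~\ref{lem:comp} then gives
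\begin{equation}\label{tright}
\PP_{t,x}\big(X_T>\gamma_{\lambda_*+1}(T)\big)\le Ce^{-cT}\qquad\text{for all }t\ge T,\ x\le\gamma_{\lambda_*}(t).
\end{equation}

Call $(t_n,x_n)$ a \emph{front sequence} if $t_n\to\infty$ and $x_n-m(t_n)$ is bounded. Along such a sequence, the laws of $X_s$ are tight for every fixed $s$. This follows from \eqref{tleft} and \eqref{tright} at a large time $T\ge s$, since the jumps and their rates are bounded.

\emph{Step 3: limit processes.} Given a front sequence, pass to a subsequence along which the law of $X_j$ converges weakly for every integer $j\ge T_0$. The limits are consistent under the transition operators. By Kolmogorov's extension theorem they define a process $(X_t)_{t\ge T_0}$, which is Markov backward in time with the same transitions. Its marginals are the weak limits of the marginals under $\PP_{t_n,x_n}$, so they satisfy \eqref{tleft}.

The process $\zeta(t,X_t)$ is a bounded reversed martingale for the $\sigma$-fields $\mathcal F_t=\sigma(X_s:s\ge t)$. Thus $\zeta(j,X_j)$ converges almost surely to a variable $Z$, measurable with respect to every $\mathcal F_t$, and
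$$
\lim_{n\to\infty}\zeta(t_n,x_n)=\EE\,\zeta(T_0,X_{T_0})=\EE Z .
$$
Let $X'$ and $Z'$ be obtained in the same way from any other front sequence, with $X'$ independent of $X$. It suffices to prove that $Z$ and $Z'$ are almost surely equal to the same constant.

Suppose they are not. Then there are open intervals $U,U'$ with disjoint closures such that both events $\mathcal E=\{Z\in U\}$ and $\mathcal E'=\{Z'\in U'\}$ have positive probability. We shall prove that
\begin{equation}\label{order}
\PP\big(\mathcal E\cap\mathcal E'\cap\{X_S\ge X'_S\}\big)\to0\qquad\text{as }S\to\infty\text{ through the integers}.
\end{equation}
The roles of $X$ and $X'$ are symmetric, so the same holds with $X_S\le X_S'$. This gives $\PP(\mathcal E)\PP(\mathcal E')=0$, a contradiction.

\emph{Step 4: the crossing argument.} Choose a continuous $\chi:\R\to[0,1]$ equal to $1$ on $U$ and to $0$ on $U'$. For an integer $T$, set
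$$
\varphi_T(t,x)=\EE_{t,x}\,\chi(\zeta(T,X_T)),\qquad t\ge T .
$$
The process $\one_{\mathcal E'}\varphi_T(t,X'_t)$ is a nonnegative reversed martingale. Its mean is
$$
\epsilon_T=\EE\big[\one_{\mathcal E'}\chi(\zeta(T,X_T'))\big],
$$
which tends to $0$ as $T\to\infty$. By Doob's maximal inequality, the event
$$
\mathcal E'_T=\mathcal E'\cap\Big\{\sup_{t\ge T}\varphi_T(t,X'_t)\le\sqrt{\epsilon_T}\Big\}
$$
satisfies $\PP(\mathcal E'\setminus\mathcal E'_T)\le\sqrt{\epsilon_T}$.

Fix $L\ge R$ and an integer $\tau\ge1$, and put $S=T+\tau$. Fix a path of $X'$ in $\mathcal E_T'$, and let $\Gamma(s)=X'_{s+1}$. By \eqref{wh},
\begin{equation}\label{wall}
\varphi_T(s,x)\le\eta:=e^{-c\tau}+C_{\tau,L}\sqrt{\epsilon_T}\qquad\text{whenever }s\ge S,\ |x-\Gamma(s)|\le L .
\end{equation}

Let $Y$ have law $\PP_{t_n,x_n}$, independently of $X'$, with $t_n>S$. The difference $Y-\Gamma$ is piecewise constant, with jumps of length at most $2R$. Suppose that $x_n\le\Gamma(t_n)+L$. Then every path with $Y_S>\Gamma(S)-L$ comes within distance $L$ of $\Gamma$ at some time in $[S,t_n]$. Stop the martingale $\varphi_T(s,Y_s)$ at the first such time, going backward. By \eqref{wall},
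$$
\EE_{t_n,x_n}\big[\varphi_T(S,Y_S)\one\{Y_S>\Gamma(S)-L\}\big]\le\eta .
$$

The assumption $x_n\le\Gamma(t_n)+L$ fails with probability at most $Ce^{-cL}$. This follows from \eqref{tleft} for $X'$ and from $|x_n-m(t_n+1)|\le C$. Integrating over $X'$, we obtain
$$
\EE\big[\one_{\mathcal E'}\,\varphi_T(S,Y_S)\,\one\{Y_S>X'_{S+1}-L\}\big]\le\eta+\sqrt{\epsilon_T}+Ce^{-cL}.
$$
The integrand is lower semicontinuous in $Y_S$. We may therefore let $n\to\infty$ and replace $Y_S$ by $X_S$. By the Markov property, we may then replace $\varphi_T(S,X_S)$ by $\chi(\zeta(T,X_T))$, which tends to $1$ on $\mathcal E$ as $T\to\infty$. Finally, $\PP(|X'_{S+1}-X'_S|\ge L)\le C/L$. Therefore
$$
\limsup_{S\to\infty}\PP\big(\mathcal E\cap\mathcal E'\cap\{X_S\ge X'_S\}\big)\le e^{-c\tau}+Ce^{-cL}+\frac CL .
$$
Since $\tau$ and $L$ are arbitrary, \eqref{order} follows.
\end{proof}

\subsection{Convergence of monotone solutions}

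\begin{proposition}\label{prop:mono}
For every $g\in\M_A$ there is $x_g\in\R$ such that
$$
\sup_{x\in\R}|g(t,x)-v(t,x-x_g)|\to0\qquad\text{as }t\to\infty .
$$
\end{proposition}

\begin{proof}
Fix an integer $T_0\ge T_g+1$. For $0\le\theta\le1$, let $g_\theta$ be the solution equal to $(1-\theta)v+\theta g$ at time $T_0$. Then $g_\theta\in\M_A$. Lemmas~\ref{lem:lin} and~\ref{lem:reg} give $\rho_\theta:=-\partial_xg_\theta\asymp\omega$ for $t\ge T_0$, uniformly in $\theta$.

The function $w_\theta=\partial_\theta g_\theta$ solves the equation linearized at $g_\theta$. At time $T_0$ we have $|w_\theta|=|g-v|\le C\rho_\theta$, and comparison preserves this bound. By Proposition~\ref{prop:ratio}, $w_\theta/\rho_\theta$ converges near the front to a constant $\zeta_\theta$.

For $\beta\in(0,1)$, define $x_\theta(t,\beta)$ by $g_\theta(t,x_\theta)=\beta$. This point stays within a bounded distance of $m(t)$, and $\partial_\theta x_\theta=(w_\theta/\rho_\theta)(t,x_\theta)$. Dominated convergence gives
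$$
x_1(t,\beta)-x_0(t,\beta)\to x_g:=\int_0^1\zeta_\theta\dd\theta .
$$
The limit does not depend on $\beta$. Since $g$ and $v$ are monotone and uniformly Lipschitz in $x$, the assertion follows.
\end{proof}

\subsection{Barriers and stability}

\begin{lemma}\label{lem:barrier}
For each $A$ there are $B,\varepsilon_0>0$ with the following property. Let $g\in\M_A$, $T\ge T_g$ and $0<\varepsilon_1\le\varepsilon_0$. Define
$$
\varepsilon(t)=
\begin{cases}
\varepsilon_1e^{B(t-T)},&T\le t\le T+1,\\
\varepsilon_1e^Be^{-\kappa(t-T-1)},&t\ge T+1,
\end{cases}
\qquad
\xi(t)=B\int_{T+1}^{\max\{t,T+1\}}\varepsilon ,
$$
and
$$
g^\pm(t,x)=(1\pm\varepsilon(t))\,g(t,x\mp\xi(t)).
$$
Then $g^-$ is a subsolution, and $g^+$ is a supersolution wherever $g^+<1$. Moreover, $0\le\xi\le C\varepsilon_1$ and
\begin{equation}\label{margin}
\pm(g^\pm-g)\ge c\,\varepsilon_1v\qquad\text{for }t\ge T,\ x\ge m(t),
\end{equation}
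with constants depending only on $A$.
\end{lemma}

\begin{proof}
We have $\partial_uf\le-\delta+M(1-u)$. Evaluate $g$ and $\rho=-\partial_xg$ at $(t,x\mp\xi)$. For small $\varepsilon$, and where $g^\pm<1$,
\begin{align*}
\pm\big(\partial_tg^\pm-\A g^\pm-F(t,g^\pm)\big)
&=\varepsilon'g+(1\pm\varepsilon)\xi'\rho\mp(1\pm\varepsilon)g\big[f(t,(1\pm\varepsilon)g)-f(t,g)\big]\\
&\ge\big(\varepsilon'+\tfrac\delta2\varepsilon\big)g-C\varepsilon\,g(1-g)+\tfrac12\xi'\rho .
\end{align*}
For $t<T+1$, this is nonnegative if $B\ge C$. For $t>T+1$, use $\kappa\le\delta/2$ and the bound $\rho\ge c\,g(1-g)$ from Lemma~\ref{lem:reg}, and enlarge $B$. Then choose $\varepsilon_0$ so that $\varepsilon_0e^B$ is small.

To prove \eqref{margin}, note that $\varepsilon(t)\ge c\varepsilon_1$ for $t\le T+2$. For $t\ge T+2$ we have $\xi(t)\ge c\varepsilon_1$, and $\rho\ge cv$ ahead of the front.
\end{proof}

From now on, $u$ is a solution as in Theorem~\ref{thm:main}(ii). We write
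$$
w_1\preceq_\lambda w_2
$$
if there is $C$ such that $w_1\le w_2+Ce^{-\kappa t}v$ on $\Omega_\lambda(t)$ for all large $t$. Translations always act on the space variable.

\begin{lemma}\label{lem:trap}
We have $u\le Cv$ on $[0,\infty)\times\R$. Moreover, there is $A_0>0$ such that
\begin{equation}\label{trap}
v(\cdot+A_0)\preceq_{\lambda_*+1}u\preceq_{\lambda_*+1}v(\cdot-A_0).
\end{equation}
\end{lemma}

\begin{proof}
For large $A'$ we have $u_0\le(1+\varepsilon_0)v(0,\cdot-A')$. Comparison with the corresponding translate of $v^+$, where $T=0$ and $\varepsilon_1=\varepsilon_0$, gives both upper bounds.

Let $\lambda=\lambda_*+1$. By Lemmas~\ref{lem:far}(ii) and~\ref{lem:inv}, we can fix $T$ such that, for all $t\ge T$,
$$
u\ge cv\ \text{ on }\Sigma_\lambda(t),\qquad u\ge1-\varepsilon_0e^{-\kappa(t-T)}\ \text{ on }[\gamma_0(t)-R,\gamma_0(t)].
$$
The function $u(T,\cdot)$ is continuous and positive. Also $v(t,x+A')\le Ce^{-cA'}v(t,x)$ for $x\ge m(t)$. Hence, for large $A'$, we have $v(\cdot+A')\le u$ on $\Omega_\lambda(T)$ and on all the strips $\Sigma_\lambda(t)$, $t\ge T$. Take $v^-$ with this $T$ and with $\varepsilon_1=\varepsilon_0$. Lemma~\ref{lem:comp} gives $u\ge v^-(\cdot+A')$ on $\Omega_\lambda(t)$.
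\end{proof}

\begin{lemma}\label{lem:stab}
Let $A,\eta>0$ and $\lambda_*\le\lambda<\lambda'\le\lambda_*+1$. There are $\delta_1,T_1>0$ such that the following holds for all $T\ge T_1$ and all $g\in\M_A$ with $T_g\le T$.
\begin{itemize}
\item[(i)] If $u\le g+\delta_1v$ on $\Omega_{\lambda'}(T)$ at time $T$, then $u\preceq_\lambda g(\cdot-\eta)$.
\item[(ii)] If $u\ge g-\delta_1v$ on $\Omega_{\lambda'}(T)$ at time $T$, then $g(\cdot+\eta)\preceq_\lambda u$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\varepsilon_1$ in Lemma~\ref{lem:barrier} so that $\xi\le\eta$. We compare $u$ with $g^+$ in case (i), and with $g^-$ in case (ii), on $\Omega_\lambda(t)$. At time $T$ the required order holds if $\delta_1$ is a small multiple of $\varepsilon_1$.

On $[\gamma_0(t)-R,\gamma_0(t)]$, both $1-u$ and $1-g$ are at most $Ce^{-\kappa t}$, by Lemma~\ref{lem:inv}. Since $\varepsilon(t)\ge\varepsilon_1e^{-\kappa(t-T)}$, we have $g^-\le u\le1\le g^+$ there for large $T$.

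On $\Sigma_\lambda(t)$, apply Lemma~\ref{lem:far}(iii) to $\pm(u-g)-\delta_1v$. It gives $\pm(u-g)\le(\delta_1+Ce^{-cT})v$. By \eqref{margin}, the required order holds there if $\delta_1$ is small and $T$ is large. Lemma~\ref{lem:comp} completes the proof.
\end{proof}

\subsection{Convergence for general data}

Set $A=2A_0$. We say that $u$ is \emph{$(a,\lambda)$-enclosed} if there is $g\in\M_A$ such that
$$
g(\cdot+a)\preceq_\lambda u\preceq_\lambda g(\cdot-a).
$$
By \eqref{trap}, $u$ is $(A_0,\lambda_*+1)$-enclosed.

\begin{lemma}\label{lem:contract}
There is $\theta\in(0,1)$, depending only on $A_0$, with the following property. If $u$ is $(a,\lambda'')$-enclosed, where $0<a\le A_0$ and $\lambda_*<\lambda''\le\lambda_*+1$, then $u$ is $((1-\theta/2)a,\lambda)$-enclosed for every $\lambda\in[\lambda_*,\lambda'')$.
\end{lemma}

\begin{proof}
Fix $\lambda<\lambda'<\lambda''$ and let $T$ be large. By Lemma~\ref{lem:reg}, we may assume that $c_A\omega\le-\partial_xg\le2C_A\omega$ for $t\ge T-1$. In this proof, the constants $C'$ may depend on $g$ and on the exponents, but not on $T$.

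\emph{Step 1: approximate monotonicity.} We claim that, with $a'=(1-\theta)a$,
\begin{equation}\label{almost}
u(T,x_2)\le u(T,x_1)+C'e^{-\kappa T}v(T,x_1)\qquad\text{if }x_1,x_2\in\Omega_{\lambda'}(T),\ x_2-x_1\ge2a' .
\end{equation}
If $x_2-x_1\ge2a$, this follows from the enclosure. If $x_1\le\gamma_0(T)+\kappa T$, it follows from Lemma~\ref{lem:inv}.

In the remaining case, $x_1$ and $x_2$ are at distance at least $c'T$ from the complement of $\Omega_{\lambda''}(T-1)$, for some $c'>0$. Put
$$
w_1=u-g(\cdot+a),\qquad w_2=g(\cdot-a)-u .
$$
Both functions solve equations of the form \eqref{lin}, and $w_1+w_2\ge ca\,\omega$. At time $T-1$, their negative parts are at most $C'e^{-\kappa T}v$ on $\Omega_{\lambda''}(T-1)$, and at most $Cv$ elsewhere.

Split $w_i(T-1,\cdot)$ into its positive and negative parts. Apply \eqref{low} to the first. Apply \eqref{up}, with $N$ large, and \eqref{harn} to the second. This gives
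$$
w_i(T,x_i)\ge c\int_{x_1-1}^{x_1+1}w_i(T-1,\cdot)-C'e^{-\kappa T}v(T,x_1),\qquad i=1,2 .
$$
Since $0\le(x_1+a)-(x_2-a)\le2\theta a$, we conclude that
\begin{align*}
u(T,x_1)-u(T,x_2)&=w_1(T,x_1)+w_2(T,x_2)+g(T,x_1+a)-g(T,x_2-a)\\
&\ge(c-C\theta)\,a\,\omega(T,x_1)-C'e^{-\kappa T}v(T,x_1).
\end{align*}
Here $c$ and $C$ depend only on $A_0$. Taking $\theta=\min\{1/2,c/C\}$ proves \eqref{almost}.

\emph{Step 2: a new monotone solution.} Define
$$
\psi_0(x)=\sup\{u(T,y):y\in\Omega_{\lambda'}(T),\ y\ge x\},\qquad\sup\emptyset=0,
$$
and
$$
\psi=\max\big\{v(T,\cdot+A_0),\ \min\{\psi_0,\ v(T,\cdot-A_0)\}\big\}.
$$
The function $\psi$ is nonincreasing and lies between $v(T,\cdot+A_0)$ and $v(T,\cdot-A_0)$. By \eqref{almost} and \eqref{trap},
$$
\psi(\cdot+2a')-C'e^{-\kappa T}v\le u(T,\cdot)\le\psi+C'e^{-\kappa T}v\qquad\text{on }\Omega_{\lambda'}(T).
$$

Let $\eta=\theta a/4$, and let $\varrho$ be a smooth probability density supported in $[-\eta,\eta]$. Let $\tilde g$ be the solution with
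$$
\tilde g(T,x)=(\varrho*\psi)(x+a').
$$
The bounds on $\psi$ give $|\psi(x-y)-\psi(x)|\le C\omega(T,x)$ for $|y|\le\eta$. Hence $|\partial_x\tilde g(T,\cdot)|\le C_\eta\,\omega$. Since $a'+\eta\le A_0$, it follows that $\tilde g\in\M_A$. At time $T$ we have, on $\Omega_{\lambda'}(T)$,
$$
\tilde g(\cdot+a'+\eta)-C'e^{-\kappa T}v\le u\le\tilde g(\cdot-a'-\eta)+C'e^{-\kappa T}v .
$$
Both translates of $\tilde g$ belong to $\M_{2A}$. For large $T$, Lemma~\ref{lem:stab} shows that $u$ is $(a'+2\eta,\lambda)$-enclosed. Finally, $a'+2\eta=(1-\theta/2)a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Iterate Lemma~\ref{lem:contract} along a decreasing sequence of exponents in $(\lambda_*,\lambda_*+1]$. We obtain numbers $a_n\to0$ and solutions $g_n\in\M_A$ such that
$$
g_n(\cdot+a_n)\preceq_{\lambda_*}u\preceq_{\lambda_*}g_n(\cdot-a_n).
$$
Let $x_n=x_{g_n}$ be given by Proposition~\ref{prop:mono}. For each $n$, as $t\to\infty$,
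$$
v(t,x-x_n+a_n)-o(1)\le u(t,x)\le v(t,x-x_n-a_n)+o(1)\qquad\text{uniformly on }\Omega_{\lambda_*}(t).
$$
The point $m(t)$ belongs to $\Omega_{\lambda_*}(t)$ for large $t$, and $-\partial_xv\ge c\,\omega$. Evaluating at $m(t)$ therefore shows that the intervals $[x_n-a_n,x_n+a_n]$ intersect pairwise. Thus $x_n$ converges to some $x_\infty$.

Since $v$ is uniformly Lipschitz in $x$, we get $u-v(\cdot-x_\infty)\to0$ uniformly on $\Omega_{\lambda_*}(t)$. For $x\ge\gamma_{\lambda_*}(t)$, both functions tend to $0$ uniformly, by Lemmas~\ref{lem:far}(i) and~\ref{lem:trap}. This proves \eqref{eq:main}.

If $\liminf_{x\to-\infty}u_0>0$, then $u$ dominates a nontrivial nonincreasing solution. By Lemma~\ref{lem:inv}, that solution tends to $1$ uniformly on $x\le\gamma_0(t)$. So does $v(\cdot-x_\infty)$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{thm:main} and \eqref{ahead}. For (ii), apply the theorem also to $u(t,-x)$ to obtain $\check v$. By \eqref{ahead} and its reflection, the translate of $v$ tends to $1$ uniformly on $x\le\gamma_0(t)$, and that of $\check v$ tends to $1$ uniformly on $x\ge\gamma_0(t)$.
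\end{proof}

\section{Examples}\label{sec:ex}

The first example illustrates the range of the theorem.

\begin{example}
Let $J\not\equiv0$ be even, continuous, nonnegative and compactly supported. Let $d$ and $a$ be bounded measurable functions with $\inf d>0$ and $a\ge0$. Consider
$$
\partial_tu=d(t)\int_\R J(x-y)[u(t,y)-u(t,x)]\dd y+u(1-u)(1+a(t)u).
$$
Assumptions~\ref{ass:f}, \ref{ass:k} and~\ref{ass:reg}(c) hold. The KPP inequality fails at every time when $a(t)>1$, and $a$ may switch between small and large values on any schedule. By Corollary~\ref{cor}, all nontrivial solutions with compactly supported data converge to the same pair of fronts, up to two constant shifts.
\end{example}

The second example shows that bounded support cannot be replaced by the exponential bound of \cite{JZ}. As in \cite[Example 5.2]{JZ}, long jumps occur only during the first unit of time.

\begin{example}\label{ex:long}
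Let $y_1=1$ and $y_{j+1}=e^{5y_j}$. Take $f=1-u$, $u_0=(1-|x|)_+$ and
$$
K(t,y)=\frac1{200}\one_{[-1,1]}(y)+\one_{\{t<1\}}\sum_{j\ge1}e^{-y_j}\one_{[y_j,y_j+1]}(y).
$$
This kernel has a uniform mean and an exponentially decaying upper bound, and $\gamma_0$ is bounded. All our assumptions hold except the boundedness of the support. With $T_j=6y_j/5$, we have
$$
u\big(T_j,\tfrac34y_j\big)\to0,\qquad \liminf_{j\to\infty}u\big(T_j,y_j+\tfrac12\big)\ge0.99 .
$$
Hence \eqref{eq:main} fails for every function $v$ that is nonincreasing in $x$.
\end{example}

\begin{proof}
Duhamel's formula gives $u(1,y_j+\frac12)\ge ce^{-y_j}$. For $t\ge1$ we have $\partial_tu\ge u(0.99-u)$. Since $0.99\cdot\frac65>1$, the second assertion follows.

For the first, $F\le u$ gives $u(t,x)\le e^t\,\PP(|S_t-x|\le1)$, where $S$ is the compound Poisson process with intensity $K$. Write $S_{T_j}=S^{(0)}+S^{(1)}+S^{(2)}$ as a sum of independent variables. They collect, respectively, the jumps due to the first term of $K$, to the terms of the series with index less than $j$, and to the remaining terms. Then
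$$
\EE e^{\pm4S^{(0)}}\le e^{T_j/10},\qquad \EE e^{4S^{(1)}}=e^{o(y_j)},\qquad \PP(S^{(2)}>0)\le2e^{-y_j}.
$$
If $|S_{T_j}-\frac34y_j|\le1$, then either $S^{(0)}+S^{(1)}\ge\frac34y_j-1$, or $S^{(2)}>0$ and $S^{(0)}\le1-\frac14y_j$. Chebyshev's inequality gives
$$
u\big(T_j,\tfrac34y_j\big)\le Ce^{1.32\,y_j}\big(e^{-3y_j+o(y_j)}+e^{-2y_j}\big)\to0 .
$$
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Aidekon} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, Ann. Probab. 41 (2013).

\bibitem{AHR} J. An, C. Henderson, L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880.

\bibitem{Ancona} A. Ancona, Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien, Ann. Inst. Fourier 28 (1978).

\bibitem{Bramson} M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, Mem. Amer. Math. Soc. 44 (1983).

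\bibitem{BZ} M. Bramson, O. Zeitouni, Tightness for a family of recursion equations, Ann. Probab. 37 (2009).

\bibitem{CDM} J. Coville, J. D\'avila, S. Mart\'inez, Nonlocal anisotropic dispersal with monostable nonlinearity, J. Differential Equations 244 (2008).

\bibitem{DJ1} A. Ducrot, Z. Jin, Generalized travelling fronts for non-autonomous Fisher-KPP equations with nonlocal diffusion, Ann. Mat. Pura Appl. 201 (2022).

\bibitem{DJ2} A. Ducrot, Z. Jin, Spreading properties for non-autonomous Fisher-KPP equations with non-local diffusion, J. Nonlinear Sci. 33 (2023).

\bibitem{Fang} M. Fang, Tightness for maxima of generalized branching random walks, J. Appl. Probab. 49 (2012).

\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977).

\bibitem{Fisher} R. A. Fisher, The wave of advance of advantageous genes, Ann. Eugenics 7 (1937).

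\bibitem{Giletti} T. Giletti, Monostable pulled fronts and logarithmic drifts, NoDEA Nonlinear Differential Equations Appl. 29 (2022).

\bibitem{Graham} C. Graham, The Bramson correction for integro-differential Fisher-KPP equations, Commun. Math. Sci. 20 (2022).

\bibitem{HPS} J. H\'uska, P. Pol\'a\v{c}ik, M. V. Safonov, Harnack inequalities, exponential separation, and perturbations of principal Floquet bundles for linear parabolic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007).

\bibitem{JZ} Z. Jin, T. Zhou, Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels, arXiv:2606.15226.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovskii, N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. \'Etat Moscou A 1 (1937).

\bibitem{MM} B. Mallein, P. Mi\l o\'s, Maximal displacement of a supercritical branching random walk in a time-inhomogeneous random environment, Stochastic Process. Appl. 129 (2019).

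\bibitem{Nadin} G. Nadin, Critical travelling waves for general heterogeneous one-dimensional reaction-diffusion equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).

\bibitem{Roq} J.-M. Roquejoffre, The Dynamics of Front Propagation in Nonlocal Reaction-Diffusion Equations, Springer, 2024.

\bibitem{RZ} J.-M. Roquejoffre, M. Zhang, Large time behaviour in the multidimensional nonlocal Fisher-KPP equation, arXiv:2609.32051.

\bibitem{Shen} W. Shen, Traveling waves in diffusive random media, J. Dynam. Differential Equations 16 (2004).

\bibitem{SS} W. Shen, Z. Shen, Transition fronts in nonlocal Fisher-KPP equations in time heterogeneous media, Commun. Pure Appl. Anal. 15 (2016).

\bibitem{Uchiyama} K. Uchiyama, The behavior of solutions of some non-linear diffusion equations for large time, J. Math. Kyoto Univ. 18 (1978).

\bibitem{WXZ} C.-H. Wu, D. Xiao, M. Zhou, On the propagation speed of the single monostable equation, arXiv:2408.10480.

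\bibitem{Yagisita} H. Yagisita, Existence of traveling wave solutions for a nonlocal monostable equation: an abstract approach, arXiv:0807.3612.

\end{thebibliography}
\end{small}

\end{document}
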